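\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem{introthm}{Theorem}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{introdef}{Definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Large abelian automorphisms of corank one]{Fano type varieties with large abelian automorphisms of corank one}
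\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a large abelian automorphism group of a Fano type variety of dimension at least three forces a torus action. In corank one it does so after a double cover, and the cover cannot be avoided. In higher corank no crepant cover of a bounded complement is enough.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite group acting on a rationally connected variety is abelian up to an index bounded in terms of the dimension~\cite{PShr16,Bir21}. The obvious source of large abelian groups is a torus action, and one may ask whether Fano type varieties have any other. For surfaces, Moraga answered this question in~\cite{Mor20a}. A large cyclic group lies, up to bounded index, in a one-dimensional torus acting on a crepant model of a bounded complement. A large group of rank two forces the complement to be crepant toric. He expected these theorems to persist in every dimension.

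Suppose that $\zz_m^r$ acts faithfully on a Fano type variety of dimension $n$, with $m$ large. Then $r\leq n$, and we call $n-r$ the {\em corank} of the action. The expectation was confirmed in corank zero in~\cite{Mor20b}. For arbitrary corank, the toroidalization theorem of~\cite{Mor21} describes the action formally around a point of a suitable model, but it gives no torus action on the variety.

In this article we settle the remaining cases. The counterpart of a cyclic group on a surface is a group of corank one. Our main theorem describes these actions in every dimension.

\begin{introthm}\label{thm:main}
For every $n$ there is a positive integer $N$ with the following property. Let $X$ be an $n$-dimensional Fano type variety, and let $G\leqslant\Aut(X)$ be a finite group containing $\zz_m^{n-1}$ with $m\geq N$. Then there are an abelian subgroup $A\leqslant G$ of index at most $N$, and a $G$-invariant boundary $B$ with $(X,B)$ log canonical and $N(K_X+B)\sim 0$, such that one of the following holds:
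\begin{enumerate}
\item a torus of dimension at least $n-1$ acts crepantly on $(X,B)$ and contains $A$, or
\item $K_X+B$ has order two, the index one cover of $(X,B)$ is crepant toric, and $A$ lifts to a subgroup of its torus.
\end{enumerate}
In particular, $X$ is rational or has a rational double cover.
\end{introthm}

The terminology is as follows.

\begin{introdef}
Let $(X,B)$ be a projective log Calabi--Yau pair. A torus {\em acts crepantly} on $(X,B)$ if it acts faithfully on a log pair that is crepant birational to $(X,B)$. The pair is {\em crepant toric} if a torus of dimension $\dim X$ acts crepantly. A {\em crepant cover} is a finite morphism $p\colon \widetilde X\to X$ from a normal variety such that $p^*(K_X+B)=K_{\widetilde X}+\widetilde B$ with $\widetilde B\geq 0$.
\end{introdef}

Informally, the theorem reads as follows.

\begin{letterthm}
A Fano type variety with a large abelian action of corank one is log crepant to a variety with a torus action of complexity at most one, or to the quotient of a toric variety by an involution.
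\end{letterthm}

The second alternative is not needed for surfaces. In every higher dimension it is needed, for a strong reason.

\begin{introthm}\label{thm:nonruled}
Let $n\geq 3$, and let $d=2a+1\geq 4n$. The hypersurface
\[
X_d=\{s_1x^2+s_2y^2+s_1^d+\dots+s_n^d=0\}\subset \pp(1^n,a,a)
\]
is an $n$-dimensional klt Fano variety with a faithful action of $\zz_d^{n-1}$, and it is not ruled. In particular, no birational model of $X_d$ has a nontrivial $\gm$-action.
\end{introthm}

So the direct generalization of the main theorem of~\cite{Mor20a} fails for all $n\geq 3$ and all $1\leq r\leq n-1$. In corank at least two, passing to covers does not repair it.

\begin{introthm}\label{thm:corank-two}
Let $1\leq r\leq n-2$, and let $N$ be a positive integer. For every sufficiently large $m$ there is an $n$-dimensional klt Fano variety $X$, with a faithful action of $G=\zz_m^r$, that has the following property. Let $B$ be any $G$-invariant boundary with $(X,B)$ log canonical and $N(K_X+B)\sim 0$. Then no $r$-dimensional torus acts crepantly on any crepant cover of $(X,B)$.
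\end{introthm}

For $n\geq 3$, the table records whether a large action of rank $r$ forces a crepant action of an $r$-dimensional torus on some invariant bounded complement.

\begin{center}
\begin{tabular}{c|c|c}
corank & on the variety & on a crepant cover\\ \hline
$0$ & yes, by \cite{Mor20b} & yes\\
$1$ & no & yes, in degree at most $2$\\
$\geq 2$ & no & no
\end{tabular}
\end{center}

As an application, we extend to all dimensions the statement of~\cite{Mor20a} on surfaces whose smooth locus has a large fundamental group.

\begin{introthm}\label{thm:pi1}
For every $n$ there is a positive integer $N$ with the following property. Let $X$ be an $n$-dimensional Fano type variety such that $\pi_1(X^{\rm sm})$ contains $\zz_m^{n-1}$ with $m\geq N$. Then $X$ has an $N$-complement $B$ and a crepant cover of $(X,B)$ of degree at most $N$ on which a torus of dimension at least $n-1$ acts crepantly.
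\end{introthm}

The proof of Theorem~\ref{thm:main} divides out one-dimensional tori until it reaches a conic bundle over a toric base. If the generic fiber is klt, the torus of the base lifts. Otherwise, the pair has coregularity zero, and we replace the boundary by a $2$-complement using~\cite{FFMP}. The use of equivariant complements and of bounded Mori fibers follows~\cite{PShr16,Mor20a,Mor20b}. Proposition~\ref{prop:full} is a variant of the full rank theorem of~\cite{Mor20b}, proved here in the form that we need. Theorem~\ref{thm:nonruled} rests on Sarkisov's rigidity theorem. Koll\'ar~\cite{Kol17} observed that a conic bundle with a large discriminant can be birational to a numerical Calabi--Yau pair when it has a simple bisection, and Okada~\cite{Oka09} constructed unbounded families of non-ruled Fano weighted hypersurfaces.

The results have three limitations. The constant $N$ is not effective. In corank at least two we give counterexamples and no classification. Theorem~\ref{thm:corank-two} concerns only invariant complements of bounded index, which are the ones that appear in Theorem~\ref{thm:main} and in~\cite{Mor20a}.

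\section{Preliminaries}

We work over $\cc$ and use the standard language of the minimal model program~\cite{KM98}, together with its equivariant form for finite groups. We write $\zz_m$ for the cyclic group of order $m$.

\subsection{Pairs and volume forms}

It is convenient to record a log Calabi--Yau pair by its volume form.

\begin{definition}
Let $G$ be a finite group. A {\em $G$-pair of weight $N$} is a triple $(X,B,\Omega)$. Here $(X,B)$ is a projective log canonical pair with $B\geq 0$ and with an action of $G$, and $\Omega$ is a $G$-invariant rational $N$-canonical form with $\operatorname{div}(\Omega)=-NB$. If $G$ is trivial, we omit it.
\end{definition}

Log discrepancies depend only on $\cc(X)$ and $\Omega$. So two pairs of weight $N$ are crepant birational exactly when some birational map identifies their forms up to a scalar. If $(X,B,\Omega)$ is a $G$-pair, then $\Omega$ descends to $X/G$ and defines a pair of the same weight there.

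On a log resolution, the quasi-monomial valuations of log discrepancy zero are the monomial valuations along the strata of the coefficient one part of the boundary. The pair has {\em coregularity zero} if one of these strata is a point. Equivalently, some quasi-monomial valuation of rational rank $\dim X$ has log discrepancy zero. This property is unchanged by crepant birational maps and by finite crepant maps.

\begin{theorem}[{\cite[Proposition 19]{KX16}}]\label{thm:KX}
If a projective log canonical Calabi--Yau pair $(X,B)$ has coregularity zero, then $X$ is rationally connected.
\end{theorem}

\subsection{Invariant complements}

Let $X$ be of Fano type and let $G\leqslant\Aut(X)$ be finite. Write $K_X$ as the pull-back of $K_{X/G}+\Delta$. Then $(X/G,\Delta)$ is a Fano type pair with standard coefficients. Its $N$-complements pull back to $G$-pairs of weight $N$ on $X$.

\begin{theorem}\label{thm:compl}
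Let $X$ be an $n$-dimensional Fano type variety and let $G\leqslant\Aut(X)$ be finite.
\begin{enumerate}
\item There is a $G$-pair $(X,B,\Omega)$ whose weight $N_0$ depends only on $n$.
\item If some $G$-pair on $X$ has coregularity zero, then there is a $G$-pair of weight $2$ on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the boundedness of complements~\cite{Bir19} for $(X/G,\Delta)$; compare~\cite{Mor20a}. By~\cite{FFMP}, a Fano type pair with standard coefficients that has a $\qq$-complement of coregularity zero has a $1$-complement or a $2$-complement. Applied to $(X/G,\Delta)$, this gives (2).
\end{proof}

\subsection{Finite groups on rationally connected varieties}

\begin{theorem}[{\cite{PShr16,Bir21}}]\label{thm:jordan}
There is a constant $J(n)$ such that every finite group acting faithfully on a smooth projective rationally connected variety of dimension at most $n$ has an abelian subgroup of index at most $J(n)$ with a fixed point.
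\end{theorem}

\begin{lemma}\label{lem:groups}
Let $A$ be a finite abelian group containing $\zz_m^r$.
\begin{enumerate}
\item Every subgroup of index at most $c$, and every quotient by a subgroup of order at most $c$, contains $\zz_{m'}^r$ for some $m'\geq m/c$.
\item If $r\geq 1$, every quotient by a cyclic subgroup contains $\zz_m^{r-1}$.
\item If $A$ acts faithfully on a rationally connected variety $Z$ of dimension at most $n$, and $m>J(n)$, then $r\leq\dim Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $A=\zz_m^r$. A subgroup of index $e$ contains $eA$, and a quotient by a subgroup of order $e$ surjects onto $eA$. This gives (1). A cyclic subgroup of $A$ lies in a direct summand $\zz_m$, which gives (2). For (3), pass to an equivariant resolution. By (1) and Theorem~\ref{thm:jordan}, a subgroup $\zz_{m'}^r$ with $m'>1$ acts faithfully on a tangent space.
\end{proof}

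\subsection{Quotients by a torus}

The next lemma removes a one-dimensional torus without changing the weight of the pair.

\begin{lemma}\label{lem:quotient}
Let $(X,B,\Omega)$ be a $G$-pair of weight $N$, with $G$ acting faithfully. Suppose that $\gm$ acts faithfully and birationally on $X$, commutes with $G$, and multiplies $\Omega$ by scalars. Let $K=\cc(X)^{\gm}$.
\begin{enumerate}
\item We have $\cc(X)=K(t)$ and $\Omega=(\dlog t)^{\otimes N}\otimes\Omega'$, where $t$ has weight one and $\Omega'$ is an $N$-canonical form of $K$.
\item There is a $G$-pair $(X',B',\Omega')$ of weight $N$ with $\cc(X')=K$. The kernel of the action of $G$ on $X'$ is cyclic.
\item Suppose that $G$ is abelian, or that $G$ acts on $K$ through a torus with a dense orbit. Then $t$ can be chosen to be an eigenfunction of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the action is faithful, there is a function $t$ of weight one, and $\cc(X)=K(t)$. As $\Omega$ is homogeneous, it equals $t^j(\dlog t)^{\otimes N}\otimes\Omega'$ for some $j$. The divisors $t=0$ and $t=\infty$ have log discrepancies $j/N$ and $-j/N$. Hence $j=0$, which proves (1).

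For $g\in G$ we have $g(t)=c_gt$ with $c_g\in K^*$. So the divisor $t=0$ is a $G$-invariant log canonical place. Extract it on a $G$-equivariant dlt modification, and let $(X',B')$ be the pair that adjunction gives on its normalization. This pair is log canonical with $B'\geq 0$. Its form is the residue of $\Omega$, which is $\Omega'$. If $g$ acts trivially on $K$, then $c_g$ is a root of unity. Thus the kernel $G_0$ embeds in $\cc^*$ by a character $\chi_0$. This proves (2).

For (3), it suffices to extend $\chi_0$ to a character $\chi$ of $G$. Indeed, $c_g/\chi(g)$ is then a cocycle of $G/G_0$ with values in $K^*$, and Hilbert's Theorem 90 applies. The extension exists if $G$ is abelian. In the other case, $K=\cc(u_1,\dots,u_k)$ and $G$ acts diagonally on the $u_i$. Let $\lambda_gu^{e_g}$ be the leading term of $c_g$ in the lexicographic order. The cocycle relation shows that $g\mapsto e_g$ is a homomorphism to $\zz^k$, so it is zero. Then $g\mapsto\lambda_g$ is the required character.
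\end{proof}

We use two consequences throughout.

First, apply (1) and (2) repeatedly with $G$ trivial. If an $r$-dimensional torus acts faithfully and birationally on $X$ and fixes $\Omega$, then $(X,B)$ is crepant birational to a product
\begin{equation}\label{eq:product}
(W,B_W)\times(\pp^1,\{0\}+\{\infty\})^r .
\end{equation}
Conversely, a torus acting on a crepant model fixes $\Omega$, by (1). So a crepant torus action is the same as a faithful birational action fixing $\Omega$. In particular, a pair is crepant toric exactly when $\cc(X)=\cc(t_1,\dots,t_n)$ and $\Omega$ is a multiple of $(\dlog t_1\wedge\dots\wedge\dlog t_n)^{\otimes N}$. Its log discrepancies are then integers.

Second, suppose that $t$ is an eigenfunction of $G$. Let $T'$ be a torus that acts crepantly on $(X',B')$ and contains the image of a subgroup $A\leqslant G$. Letting $T'$ fix $t$, we see that
\begin{equation}\label{eq:lift}
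T'\times\gm \text{ acts crepantly on $(X,B)$ and contains $A$.}
\end{equation}

\subsection{Mori fiber spaces}

\begin{lemma}\label{lem:mfs}
There is a constant $c=c(n,N)$ with the following property. Let $(X,B,\Omega)$ be a rationally connected $G$-pair of weight $N$ and dimension $n\geq1$, with $G$ acting faithfully. Let $A\leqslant G$ be central. Then one of the following holds:
\begin{enumerate}
\item there is a $\gm$-action as in Lemma~\ref{lem:quotient}, or
\item an equivariantly crepant birational $G$-pair has a $G$-Mori fiber space structure over a variety $Z$, and the kernel of the action of $A$ on $Z$ has order at most $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an equivariant dlt modification, and then an equivariant terminalization of the underlying variety. The crepant boundary stays effective. The canonical divisor is not pseudo-effective, so an equivariant minimal model program ends with a Mori fiber space $X\to Z$, where $X$ is terminal. All of its steps are crepant for $(X,B)$.

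Let $(F,B_F)$ be the generic fiber. By~\cite{Bir21}, there is a bounded $q$ such that $V=H^0(F,-qK_F)$ embeds $F$ with bounded degree in a projective space of bounded dimension. Since $NB_F\in|-NK_F|$, the support of $B_F$ has bounded degree too.

The group $G$ acts semilinearly on the $\cc(Z)$-vector space $V$. The kernel $A_0$ of the action of $A$ on $Z$ acts linearly. Write $V=\bigoplus V_\chi$ for its decomposition into eigenspaces. Each $V_\chi$ is $G$-stable, because $A_0$ is central. Let $D\leqslant{\rm PGL}(V)$ be the split torus that acts by a scalar on each $V_\chi$. It contains $A_0$, and its complex points commute with $G$.

Let $D_0\leqslant D$ be the stabilizer of $F$ and of the support of $B_F$. It is the stabilizer of a line in a representation of $D$ of bounded dimension with bounded weights. Hence it is defined by the equality of characters of bounded size, and it has a bounded number of components. If $D_0$ is finite, then (2) holds, since $A_0\leqslant D_0$. Otherwise, $D_0$ contains a copy of $\gm$. It acts faithfully on $F$ and preserves $B_F$, so it multiplies $\Omega$ by a character. Then (1) holds.
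\end{proof}

\subsection{Conic bundles}

Let $(W,B,\Omega)$ be a pair of weight $N$, and let $\pi\colon W\to Z$ be a contraction whose generic fiber is a conic. The canonical bundle formula gives a discriminant b-divisor $\mathbf B$ and a moduli b-divisor $\mathbf M$. The coefficient of $\mathbf B$ at a prime divisor $D$ is one minus the log canonical threshold of $\pi^*D$ over the generic point of $D$. Thus the coefficients of $\mathbf B$ are at most one, and its trace $B_Z$ on $Z$ is effective. The b-divisor $\mathbf K+\mathbf B$ depends only on the crepant birational class of the fibration. It is compatible with finite base change~\cite{Amb04} and with finite crepant quotients.

\begin{theorem}\label{thm:cbf}
In this situation, the following hold.
\begin{enumerate}
\item {\rm\cite[Theorem 8.1]{PSho09}} There is a multiple $I$ of $N$, depending only on $N$ and $\dim W$, and a choice of $\mathbf M$, such that $I(K_W+B)\sim I\pi^*(K_Z+B_Z+M_Z)$ and $I\mathbf M$ descends to a base point free divisor on some model of $Z$.
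\item {\rm\cite[Theorem 3.3]{Amb05}} If the generic fiber is klt and $\mathbf M\sim_\qq0$, then the geometric generic fiber, with its boundary, is isomorphic to a pair defined over $\cc$.
\end{enumerate}
\end{theorem}

We also need Sarkisov's theorems, which hold in every dimension.

\begin{theorem}[{\cite{Sar80,Sar82}}]\label{thm:sarkisov}
Every conic fibration is birational, compatibly with the fibration, to a standard conic bundle $V\to S$ over a smooth projective base. If its discriminant $C$ satisfies $|4K_S+C|\neq\emptyset$, then every birational map from $V$ to a conic bundle is fiberwise.
\end{theorem}

\section{Proof of the main theorem}

We treat corank zero first, then conic bundles over a base of corank zero, and then the general case. In corank zero we must allow a non-abelian group with a large center.

\begin{proposition}\label{prop:full}
There is a constant $m_0(n,N)$ with the following property. Let $(X,B,\Omega)$ be a rationally connected $G$-pair of weight $N$ and dimension $n$, with $G$ acting faithfully. Suppose that the center of $G$ contains $A=\zz_m^n$ with $m\geq m_0$. Then an $n$-dimensional torus acts crepantly on $(X,B)$ and contains $G$.
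\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Apply Lemma~\ref{lem:mfs}. In case (2), the base $Z$ is rationally connected of dimension less than $n$, and $\zz_{m'}^n$ acts faithfully on it with $m'\geq m/c$. For large $m$ this contradicts Lemma~\ref{lem:groups}.

So we are in case (1), and Lemma~\ref{lem:quotient} gives a rationally connected $G$-pair $(X',B',\Omega')$ of dimension $n-1$. The center of the image of $G$ in $\Aut(X')$ contains $\zz_m^{n-1}$. By induction, this image lies in an $(n-1)$-dimensional torus acting crepantly. Lemma~\ref{lem:quotient}(3) and~\eqref{eq:lift} complete the proof.
\end{proof}

\begin{proposition}\label{prop:conic}
There is a constant $m_1(k,N)$ with the following property. Let $A$ be abelian, and let $(W,B,\Omega)$ be a rationally connected $A$-pair of weight $N$ and dimension $k+1$, with $A$ acting faithfully. Let $\pi\colon W\to Z$ be an equivariant contraction whose generic fiber is a conic. Suppose that the image of $A$ in $\Aut(Z)$ contains $\zz_m^k$ with $m\geq m_1$.
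\begin{enumerate}
\item If the generic fiber is klt, then a $k$-dimensional torus acts crepantly on $(W,B)$ and contains a subgroup of $A$ of index at most $(2N)!$.
\item If the generic fiber is not klt, then $(W,B)$ has coregularity zero.
\item If $N=1$, then a $(k+1)$-dimensional torus acts crepantly on $(W,B)$ and contains $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed in five steps.

\smallskip
\textit{Step 1:} We show that $\mathbf M\sim_\qq0$, and that $(Z,B_Z)$ is crepant toric with the image of $A$ inside its torus.

Apply Theorem~\ref{thm:cbf}(1) to $W/A\to Z/A$. On a high model of $Z/A$, choose a general member $D$ of the free linear system given by $2I$ times the moduli part. Adding $\frac1{2I}D$ to the discriminant and pushing forward gives a pair of weight $2I$ on $Z/A$. It is log canonical by Bertini's theorem. Its pull-back to $Z$ is an $A$-pair of weight $2I$ with boundary
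\[
B_Z+\tfrac{1}{2I}D_Z ,
\]
where $D_Z$ is reduced and has no component in common with $B_Z$.

By Proposition~\ref{prop:full}, this pair is crepant toric and its torus contains the image of $A$. Its coefficients are therefore integers, so $D_Z=0$. No component of $D$ is exceptional over $Z/A$, because $D$ is a general member of a free system. Hence $D=0$, and the claims follow. In particular, $B_Z$ is reduced.

\smallskip
\textit{Step 2:} Assume that the generic fiber is klt. We trivialize the fibration on a finite cover.

By Theorem~\ref{thm:cbf}(2), the geometric generic fiber is a constant pair $(\pp^1,B_0)$. The support of $B_0$ has at least $3$ and at most $2N$ points, so $\Gamma_0=\Aut(\pp^1,B_0)$ has order at most $(2N)!$. The isomorphisms from $(\pp^1,B_0)$ to the fibers of $\pi$ form a $\Gamma_0$-torsor over an open subset of $Z$. The group $A$ acts on this torsor by composition, and it commutes with $\Gamma_0$.

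Choose a connected component of the torsor. Let $\Gamma\leqslant\Gamma_0$ and $A'\leqslant A$ be its stabilizers, and let $Z'$ be the normalization of $Z$ in its function field. Then $[A:A']\leq(2N)!$, and evaluation gives a birational map
\[
(\pp^1\times Z')/\Gamma\dashrightarrow W .
\]
It is $A'$-equivariant, where $A'$ acts trivially on $\pp^1$. The form $\Omega$ pulls back to $\omega_0\otimes\Omega'$, where $\omega_0$ has divisor $-NB_0$ and $\Omega'$ is an $N$-canonical form on $Z'$. The sub-boundary $B_{Z'}$ defined by $\Omega'$ is the discriminant of the product fibration. So it is the crepant pull-back of $B_Z$.

\smallskip
\textit{Step 3:} We show that $B_{Z'}$ is effective.

Let $D\subset Z$ be a prime divisor, and let $D'\subset Z'$ lie over it with ramification index $e$. If $D\subset B_Z$, then $D'$ has coefficient one. Otherwise $D'$ has coefficient $1-e$, and we must prove that $e=1$.

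In this case $(W,B+\pi^*D)$ is log canonical over the generic point of $D$. Since $B\geq0$, a component $E$ of $\pi^*D$ dominating $D$ has multiplicity one and is a log canonical place of this pair. Over the generic point of $D'$, the crepant pull-back of the pair is
\[
(\pp^1\times Z',\ B_0\times Z'+\pp^1\times D').
\]
As $(\pp^1,B_0)$ is klt, its only log canonical place over that point is $\pp^1\times D'$. So $E$ is the image of $\pp^1\times D'$. The group $\Gamma$ acts faithfully on $\pp^1$, so the quotient by $\Gamma$ is unramified along $\pp^1\times D'$. Hence $E$ has multiplicity $e$ in $\pi^*D$, and $e=1$.

\smallskip
\textit{Step 4:} We prove (1).

The pair $(Z',B_{Z'})$ is a crepant cover of a crepant toric pair. It has coregularity zero, so $Z'$ is rationally connected by Theorem~\ref{thm:KX}. The $|\Gamma|$-th power of $\Omega'$ is invariant under $A'\times\Gamma$, and its weight is bounded. The image of $A'$ is central in the image of $A'\times\Gamma$. By Lemma~\ref{lem:groups}, it contains $\zz_{m'}^k$ with $m'\geq m/(2N)!$.

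Proposition~\ref{prop:full} gives a $k$-dimensional torus $T$ that acts crepantly on $(Z',B_{Z'})$ and contains the images of both $A'$ and $\Gamma$. Let $T$ act on the second factor of $\pp^1\times Z'$. This action commutes with $\Gamma$ and fixes $\omega_0\otimes\Omega'$. It descends to a crepant action on $W$ that contains $A'$. The action is faithful, because $\Gamma$ acts faithfully on $\pp^1$.

\smallskip
\textit{Step 5:} We prove (2) and (3).

The boundary of the geometric generic fiber has degree two, so it has one or two points of coefficient one. If it has exactly one, that point defines an $A$-invariant component $S$ of $\lfloor B\rfloor$ that is birational to $Z$. Adjunction gives an $A$-pair of weight $N$ on the normalization of $S$, which is crepant toric by Proposition~\ref{prop:full}. On a log resolution of $(W,B)$, the strict transform of $S$ therefore contains a zero-dimensional stratum of the coefficient one part. So $(W,B)$ has coregularity zero.

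Suppose that there are two such points. This is always so if $N=1$. Let $Z'\to Z$ be the smallest cover over which both are rational; it has degree at most two. The function field of $W\times_ZZ'$ is $\cc(Z')(y)$, where the two points are $y=0$ and $y=\infty$. We can write
\[
\Omega=(\dlog y)^{\otimes N}\otimes\Omega' .
\]
As in Step 2, the form $\Omega'$ defines the crepant pull-back of $(Z,B_Z)$. So it is a constant multiple of the pull-back of $\tau^{\otimes N}$, where $\tau=\dlog t_1\wedge\dots\wedge\dlog t_k$ is the toric form of $Z$. Hence $(W,B)$ has coregularity zero. This proves (2).

If $N=1$, then $\Omega$ is a multiple of $\dlog y\wedge\tau$. A transformation that fixes $\tau$ and exchanges the two points changes the sign of $\Omega$. Therefore $Z'=Z$, and $A$ preserves both points. The $\gm$-action on $y$ then commutes with $A$. Statement (3) follows from Step 1, Lemma~\ref{lem:quotient}(3) and~\eqref{eq:lift}.
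\end{proof}

\begin{proposition}\label{prop:corank-one}
There is a constant $m_2(n,N)$ with the following property. Let $A$ be an abelian group containing $\zz_m^{n-1}$ with $m\geq m_2$. Let $(X,B,\Omega)$ be a rationally connected $A$-pair of weight $N$ and dimension $n$, with $A$ acting faithfully. Then one of the following holds:
\begin{enumerate}
\item a torus of dimension at least $n-1$ acts crepantly on $(X,B)$ and contains a subgroup of $A$ of index at most $(2N)!$, or
\item $(X,B)$ has coregularity zero.
\end{enumerate}
Moreover, if $N=1$, then an $n$-dimensional torus acts crepantly and contains $A$.
\end{proposition}

\begin{proof}
We use induction on $n$, with the convention that the hypothesis on $A$ is empty for $n\leq1$. The case $n=0$ is trivial. Apply Lemma~\ref{lem:mfs} with $G=A$.

In case (1) of that lemma, $(X,B)$ is crepant birational to the product of $(\pp^1,\{0\}+\{\infty\})$ and the pair $(X',B')$ of Lemma~\ref{lem:quotient}. By Lemma~\ref{lem:groups}(2), the induction hypothesis applies to $(X',B')$ and the image of $A$. Coregularity zero passes to the product. The statements about tori pass to $(X,B)$ by Lemma~\ref{lem:quotient}(3) and~\eqref{eq:lift}.

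In case (2), the image of $A$ in $\Aut(Z)$ contains $\zz_{m'}^{n-1}$ with $m'\geq m/c$. For large $m$, Lemma~\ref{lem:groups}(3) gives $\dim Z=n-1$. So the Mori fiber space is a conic fibration, and Proposition~\ref{prop:conic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Fano type variety is rationally connected. By Theorem~\ref{thm:jordan} and Lemma~\ref{lem:groups}, the group $G$ has an abelian subgroup $A_1$ of index at most $J(n)$ that contains $\zz_{m'}^{n-1}$ with $m'\geq m/J(n)$. All the constants below depend only on $n$. We take $N$ larger than each of them and divisible by $2N_0$.

Choose a $G$-pair of weight $N_0$ on $X$ by Theorem~\ref{thm:compl}(1), and apply Proposition~\ref{prop:corank-one} to $A_1$. If its first alternative holds, we are in case (1) of the theorem.

Otherwise the pair has coregularity zero, and Theorem~\ref{thm:compl}(2) gives a $G$-pair $(X,B,\Omega)$ of weight $2$. Apply Proposition~\ref{prop:corank-one} again. As before, we may assume that $(X,B)$ has coregularity zero.

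Suppose first that $\Omega=\omega^{\otimes2}$ for a rational canonical form $\omega$ on $X$. A subgroup of $A_1$ of index at most two fixes $\omega$. The last statement of Proposition~\ref{prop:corank-one} places us in case (1).

Now suppose that $\Omega$ is not a square. Let $\widetilde X\to X$ be the double cover on which $\Omega$ acquires a square root $\omega$. This is the index one cover. It is ramified in codimension one exactly over the components of $B$ of coefficient $\frac12$, so $\omega$ defines a pair $(\widetilde X,\widetilde B,\omega)$ of weight one with $\widetilde B\geq0$. Every element of $G$ has a unique lift that fixes $\omega$, so this is a $G$-pair. It has coregularity zero, hence $\widetilde X$ is rationally connected by Theorem~\ref{thm:KX}. The last statement of Proposition~\ref{prop:corank-one} gives case (2), with $A=A_1$.

Finally, in case (1) the variety $X$ is birational to $W\times\pp^{n-1}$ by~\eqref{eq:product}, where $W$ is a rationally connected curve. So $X$ is rational. In case (2), the cover $\widetilde X$ is rational.
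\end{proof}

\section{Fano varieties without torus actions}

This section contains the examples that show Theorem~\ref{thm:main} to be sharp.

\subsection{Corank one}

\begin{proof}[Proof of Theorem~\ref{thm:nonruled}]
At a singular point of the affine cone over $X_d$, we have
\[
s_1x=s_2y=0,\qquad x^2+ds_1^{d-1}=y^2+ds_2^{d-1}=0,\qquad s_3=\dots=s_n=0 .
\]
These equations force all coordinates to vanish. So $X_d$ is quasi-smooth. It is well formed, since the singular line of the ambient space has codimension $n-1\geq2$ in $X_d$. Hence $X_d$ has quotient singularities, and $-K_{X_d}=\mathcal O(n+2a-d)=\mathcal O(n-1)$ is ample.

The group $\mu_d^n$ acts by
\[
(s_1,\dots,s_n,x,y)\mapsto(\zeta_1s_1,\dots,\zeta_ns_n,\zeta_1^ax,\zeta_2^ay).
\]
The kernel is the diagonal $\mu_d$. So $\zz_d^{n-1}$ acts faithfully.

The projection to $\pp^{n-1}$ given by the $s_i$ is a conic fibration. Let $\Phi\subset\pp^{n-1}$ be the Fermat hypersurface of degree $d$. The residue of the generic conic along $\Phi$ is the class of $-s_1/s_2$ modulo squares. This function has a simple zero along a divisor of $\Phi$, because $n\geq3$. So the residue is nontrivial, and the conic has no rational point.

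Let $V\to S$ be a standard model, with $S$ dominating $\pp^{n-1}$ by a birational morphism $\sigma$. Its discriminant $C$ contains the strict transform $\Phi'$ of $\Phi$. As $\Phi$ is smooth, we have $K_S+\Phi'\geq\sigma^*(K_{\pp^{n-1}}+\Phi)$. Together with $K_S\geq\sigma^*K_{\pp^{n-1}}$, this gives
\[
4K_S+C\ \geq\ \sigma^*(4K_{\pp^{n-1}}+\Phi)\ \sim\ \sigma^*\mathcal O(d-4n).
\]
By Theorem~\ref{thm:sarkisov}, any birational map from $X_d$ to a product $W\times\pp^1$ would be fiberwise. The generic conic would then have a rational point, a contradiction. So $X_d$ is not ruled. A variety with a nontrivial $\gm$-action is ruled, which gives the last statement.
\end{proof}

\subsection{Corank at least two}

Put $c=n-r\geq2$. We first define a Gorenstein Fano variety $V$ of dimension $n$, a reduced divisor $\partial\in|-K_V|$, and a morphism $\varphi\colon V\setminus\partial\to T=\gm^r$.

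If $c\geq3$, let $V\subset\pp^{n+1}$ be a general hypersurface of degree $c+1$, in coordinates $x_0,\dots,x_c,y_0,\dots,y_r$. Put $\partial=\{y_0\cdots y_r=0\}$ and $\varphi=(y_1/y_0,\dots,y_r/y_0)$.

If $c=2$, let $V_0\to\pp^3$ be the Artin--Mumford quartic double solid. It has only nodes, and its unramified Brauer group is nonzero~\cite{AM72}. Let $y_0,y_1$ be general linear forms on $\pp^3$. Put $V=V_0\times(\pp^1)^{r-1}$, and let $\partial$ be the sum of $\{y_0y_1=0\}$ and the toric boundary of $(\pp^1)^{r-1}$. Let $\varphi$ be given by $y_1/y_0$ and the toric coordinates.

In both cases, $\partial$ is a simple normal crossing divisor contained in the smooth locus of $V$. Each fiber of $\varphi$ has the form $F\setminus E$, where $F$ is a hypersurface of degree $c+1$ in $\pp^{c+1}$ or a quartic double plane, and $E$ is a smooth hyperplane section. So all fibers are generically reduced. A general fiber is simply connected: its fundamental group is abelian by~\cite{Nor83}, and its first homology vanishes because the class of $E$ is primitive.

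Let $X_m$ be the normalization of $V$ in the pull-back of the $m$-th power map of $T$. The cover $X_m\to V$ is Galois with group $G=\zz_m^r$, and $K_{X_m}$ is the pull-back of $K_V+(1-\frac1m)\partial$. Hence $X_m$ is a klt Fano variety.

\begin{lemma}\label{lem:forced}
Let $m>N(-K_V)^n$. Let $B$ be a $G$-invariant boundary on $X_m$ with $(X_m,B)$ log canonical and $N(K_{X_m}+B)\sim0$. Then $(X_m,B)$ is the crepant pull-back of $(V,\partial)$. Every crepant cover of it is the normalized pull-back of an isogeny $T'\to T$.
\end{lemma}

\begin{proof}
The pair descends to a log canonical pair $(V,B_V)$. The divisor $B_V-(1-\frac1m)\partial$ is effective and numerically equivalent to $-\frac1mK_V$. A component of $B_V$ outside $\partial$ would have coefficient at least $1/N$, which is excluded by intersecting with $(-K_V)^{n-1}$. So $B_V\leq\partial$. As $B_V\equiv\partial$, equality holds.

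A crepant cover $V'$ is thus unramified in codimension one over $V\setminus\partial$. By purity it is \'etale over the geometric generic fiber of $\varphi$, which is simply connected. So $V'$ is the normalized pull-back of a finite cover $T'\to T$. As the fibers of $\varphi$ are generically reduced, $T'\to T$ is unramified in codimension one. Hence it is \'etale, and so it is an isogeny.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corank-two}]
Take $X=X_m$ with $m>N(-K_V)^n$. Suppose that an $r$-dimensional torus acts crepantly on a crepant cover $V'$. By Lemma~\ref{lem:forced}, the cover $V'$ comes from an isogeny, so it is dominated by some $X_k$. In particular, it is rationally connected. It is also crepant birational to a product~\eqref{eq:product} with $\dim W=c$.

\smallskip
\textit{Case 1:} $c\geq3$. For $i=0,1$, let $F_i\subset V$ be the stratum on which all $y_j$ with $j\neq i$ vanish. It is a smooth hypersurface of degree $c+1$ in $\pp^{c+1}$, so it is birationally superrigid~\cite{IM71,dF13}. In particular, it is not ruled. The equations of $F_0$ and $F_1$ are general subject only to having a common hyperplane section. So $F_0$ and $F_1$ are not isomorphic, and hence not birational.

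Let $\nu_i$ be a monomial valuation along $F_i$ with rationally independent weights. Its value group is identified with the character lattice of $T$. So it is totally ramified in $V'$. Its extension has rational rank $r$, log discrepancy zero, and residue field $\cc(F_i)$.

Replace $W$ by a log resolution. Then the extension of $\nu_i$ is monomial, with positive weights, along a stratum $\Sigma_W\times\Sigma_T$ of $W\times(\pp^1)^r$. Let $j\geq r$ be the codimension of this stratum. The residue field is purely transcendental of degree $j-r$ over $\cc(\Sigma_W\times\Sigma_T)$. As $F_i$ is not ruled, $j=r$ and $\Sigma_T$ is a point. So $\Sigma_W=W$. Thus $F_0$ and $F_1$ are both birational to $W$, a contradiction.

\smallskip
\textit{Case 2:} $c=2$. Now $W$ is a rationally connected surface, so $V'$ is rational. Let $\beta\neq0$ be an unramified Brauer class of $V_0$. It becomes zero on $V'$, hence on $X_k$. The variety $X_k$ is birational to the product of $\pp^{r-1}$ and the cover of $V_0$ obtained by adjoining $t^{1/k}$, where $t=y_1/y_0$. So $\beta$ becomes zero on that cover.

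Let $F$ be the generic fiber of the pencil $t$ on $V_0$. It is a smooth del Pezzo surface over $K=\cc(t)$. Put $L=\cc(t^{1/k})$ and $P=\Pic(F_{\overline K})$. As $K$ and $L$ have cohomological dimension one,
\[
\Br(F)=H^1(\Gal_K,P)\qquad\text{and}\qquad\Br(F_L)=H^1(\Gal_L,P).
\]
The kernel of the restriction map is $H^1(\Gal(L/K),P^{\Gal_L})$. The fiber at $t=0$ is smooth, so the splitting field of $P$ is unramified there, while $L$ is totally ramified there. Hence $\Gal_K$ and $\Gal_L$ have the same image in $\Aut(P)$. So $P^{\Gal_L}$ is a lattice on which $\Gal(L/K)$ acts trivially, and the kernel vanishes. The Brauer group of a smooth variety injects into that of its function field. Therefore $\beta$ remains nonzero on the cover, a contradiction.
\end{proof}

\section{Fano type varieties with large fundamental group of the smooth locus}

We finish by applying Theorem~\ref{thm:main} to the universal cover of the smooth locus.

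\begin{proof}[Proof of Theorem~\ref{thm:pi1}]
The group $G=\pi_1(X^{\rm sm})$ is finite by~\cite{Bra21}. Let $Y\to X$ be the corresponding quasi-\'etale cover. Then $Y$ is of Fano type, and $G$ acts faithfully on it.

Let $N_1$ be the constant of Theorem~\ref{thm:main}, and apply that theorem to $Y$. The boundary $B_Y$ constructed in its proof is the pull-back of an $N_1$-complement $B$ of $Y/G=X$. Let $Y'$ be $Y$ in case (1), and the index one cover of $(Y,B_Y)$ in case (2). A torus $T$ of dimension at least $n-1$ acts crepantly on $Y'$ and contains a subgroup $A$ of $G$ of index at most $N_1$.

The morphism $Y'/A\to X$ is a crepant cover of $(X,B)$ of degree at most $2N_1$. The torus $T/A$ acts faithfully and birationally on $Y'/A$ and fixes its volume form, so it acts crepantly. It suffices to take $N=2N_1$.
\end{proof}

\end{document}
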